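\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{Recoverable Values Beyond $10/3$ for Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feige and Reichman proposed to measure algorithms for the maximum independent set problem (MIS) by their {\em recoverable value}. An algorithm has recoverable value $\rho$ if, for every graph and every independent set $I$ in it, the expected size of its output is at least $\sum_{v\in I}\min[1,\rho/(d(v)+1)]$, where $d(v)$ is the degree of $v$. They achieved $\rho=7/3$ for MIS and $\rho=2$ for its weighted version, observed that $\rho=4$ is NP-hard, and asked how large $\rho$ can be. We give randomized polynomial time algorithms with $\rho>10/3$ for MIS and with $\rho=3$ for the weighted version. For comparison, the best published approximation ratio for 3-regular graphs alone corresponds to $\rho\approx 3.341$.
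\end{abstract}

\section{Introduction}

Recoverable values, introduced in~\cite{PASS}, express the guarantee of an algorithm through the individual components of an unknown solution. Feige and Reichman~\cite{FR} developed this idea for the maximum independent set problem (MIS) and the maximum weight independent set problem (MWIS). In their terminology, an algorithm has (canonical) {\em recoverable value} $\rho$ if on every graph with nonnegative vertex weights $w_v$ it returns an independent set of expected weight at least
$$\max_I\ \sum_{v\in I} w_v\min\left[1,\frac{\rho}{d(v)+1}\right],$$
where $I$ ranges over the independent sets. For MIS all weights are~1. Only the degrees of the vertices of $I$ enter this bound. The algorithm does not know which vertices these are, and all other degrees are arbitrary.

Graphs are simple unless stated otherwise. For a graph $G=(V,E)$ we write $n=|V|$ and $m=|E|$, and $\alpha(G)$ is the {\em size} of a maximum independent set. The open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$. For disjoint sets $S$ and $A$, we let $N_A(S)$ be the set of vertices of $A$ with a neighbor in $S$, and $e(S,A)$ the number of edges between $S$ and $A$.

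\subsection{Our results}

The main theorem of~\cite{FR} gives $\rho=7/3$ for MIS, and we are not aware of a later improvement. We prove the following.

\begin{theorem}
\label{thm:main}
There is a randomized polynomial time algorithm for MIS with recoverable value $\rho=10/3+4\cdot10^{-7}$.
\end{theorem}

We have not optimized the margin above $10/3$. Its interest is that $10/3$ is a natural candidate for the optimum, being the largest $\rho$ for which the 2-elimination procedure of~\cite{FR} preserves the canonical recoverable value. The theorem rules this candidate out.

For MWIS we raise the bound of~\cite{FR} from $\rho=2$ to $\rho=3$ (Theorem~\ref{thm:MWIS}). That algorithm is simple and fast, whereas the running time in Theorem~\ref{thm:main} is a polynomial of very high degree. We do not determine the optimal $\rho$ for either problem.

\subsection{Related work}

{\bf Random permutation.} The value $7/3$ is obtained in~\cite{FR} by keeping the vertices that are preceded by at most two neighbors in a random order, and applying a $7/9$ approximation for graphs of average degree~2. The same paper also considers keeping each vertex with probability $4/(d(v)+1)$, which leads to average degree~3. Section~\ref{sec:MIS} builds on this second idea.

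{\bf Local search.} For maximum degree $\Delta$, Berman and F\"urer~\cite{BFu} and Berman and Fujito~\cite{BFj} obtained ratios arbitrarily close to $5/(\Delta+3)$, using exchanges of logarithmic size. For $\Delta=3$, Chleb\'{\i}k and Chleb\'{\i}kov\'a~\cite{CC} improved $5/6$ to any ratio below $(3-\sqrt{13}/2)^{-1}\approx0.8353$, the best published ratio that we know of. Recoverable value $\rho\le4$ implies ratio $\rho/4$ for $\Delta=3$, so this ratio corresponds to $\rho\approx3.341$. Our Lemma~\ref{lem:exchange} adapts the analysis of local search for set packing by Cygan, Grandoni and Mastrolilli~\cite{CGM} (see also~\cite{Cygan}). Potentials that track an optimal solution through a sequence of reductions are used in~\cite{KMZ} to analyze the greedy algorithm.

{\bf Series-parallel subgraphs.} Edwards and Farr~\cite{EF} combine series-parallel reductions with deletion of vertices of maximum degree. In graphs of average degree $d\ge4$ this yields an induced subgraph of treewidth at most~2 on at least $3n/(d+1)$ vertices. Our algorithm for MWIS is their procedure with a uniformly random choice of the deleted vertex, which gives a guarantee for each vertex separately.

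{\bf Hardness.} For $\Delta=3$ it is NP-hard to obtain a ratio above $94/95$~\cite{CChard}. Hence $\rho<3.96$ unless NP${}={}$RP.

\subsection{Our techniques}

Our main tool is an algorithm that, in a graph of minimum degree at least~3, finds an independent set of expected size about
$$\tfrac56\,\alpha(G)-\tfrac16\left(m-\tfrac32n\right).$$
Because this bound is linear, edges in excess of average degree~3 in one place can be paid for by missing edges elsewhere. It would suffice to apply it to a random subgraph of expected average degree~3 that contains each vertex with probability $4/(d(v)+1)$. However, such a subgraph may have components, such as single edges and triangles, for which the bound is false. We therefore delete vertices one at a time and eliminate low degree vertices as soon as they appear. Labels on the vertices record how much deletion each of them can still afford.

To prove the linear bound we compute a locally optimal independent set $A$. A count of edges shows that $A$ is more than large enough in 3-regular graphs, but that vertices of higher degree may cause a deficit. We define a distribution over simple moves, each of which deletes a vertex or places a vertex in the solution. A discharging argument shows that whenever $A$ is too small, a random move loses nothing in expectation, and then we recurse.

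\section{Handling low degree vertices}
\label{sec:low}

We use three standard rules. A {\em cycle component} is a connected component that is a cycle.

\begin{description}
\item[R1.] If $d(v)\le2$ and $N[v]$ is a clique, remove $N[v]$.
\item[R2.] If the minimum degree is~2, and $v$ has exactly two neighbors $u,w$ which are not adjacent, remove $v$ and merge $u$ and $w$ into a new vertex $y$, discarding parallel edges.
\item[R3.] If the minimum degree is at least~3 and $G-v$ has a cycle component, remove $v$.
\end{description}

Rules R1 and R2 are the eliminations of~\cite{FR}. Each lowers $\alpha$ by exactly~1, and every independent set of the new graph {\em lifts} to an independent set of the old graph with one more vertex. For R1, add $v$. For R2, replace $y$ by $u$ and $w$ if $y$ is present, and add $v$ otherwise. In R3 all vertices of the cycle are adjacent to $v$, so each vertex $u$ on it has degree~3 and $N[u]\subseteq N[v]$. Thus $u$ can replace $v$ in any independent set, and $\alpha$ does not change.

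A graph to which no rule applies is {\em reduced}. It has minimum degree at least~3. (We regard the empty graph as reduced.)

\begin{lemma}
\label{lem:mindeg}
Let $5/6\le\kappa\le15/17$. If recoverable value $4\kappa$ is achievable for MIS on graphs of minimum degree at least~$3$, then $\rho=2+8\kappa/5$ is achievable on all graphs.
\end{lemma}

\begin{proof}
Let $f(d)=1$ for $d\le2$, let $f(3)=\rho/4$, and let $f(d)=4\kappa/(d+1)$ for $d\ge4$. This function is non-increasing. Since $\rho\le4\kappa$, we have $f(d)\ge\min[1,\rho/(d+1)]$ for all $d$, and $f(3)\le\kappa$. We claim that for $a,b\ge2$,
\begin{equation}
\label{eq:fold}
f(a)+f(b)-f(a+b-2)\le1.
\end{equation}
Equality holds if $\min[a,b]=2$ or $a=b=3$. Otherwise the left side is at most $4\kappa(\frac1{a+1}+\frac1{b+1}-\frac1{a+b-1})$. This expression is non-increasing in $a$ and in $b$, so it is at most its value at $(3,4)$, which is $17\kappa/15\le1$.

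Apply R1 and R2 as long as possible, and follow an independent set $I$. If R2 merges two vertices of $I$, put $y$ in $I$. In all other cases drop from $I$ the at most one vertex of $N[v]$ that it contains. Degrees of other vertices do not grow, so by~(\ref{eq:fold}) each step lowers $\sum_{v\in I}f(d(v))$ by at most~1, and lifting regains~1. On the final graph run the assumed algorithm.
\end{proof}

We shall also need the effect of the rules on $\frac32n-m$, corrected for components with at most one cycle. For a connected graph $T$ let $r(T)=|E(T)|-|V(T)|+1$ and $x(T)=\max[0,1-r(T)/2]$. Call $T$ {\em light} if $x(T)>0$, that is, if $|E(T)|\le|V(T)|$. Define
$$\beta(G)=\tfrac32n-m-\sum_Tx(T),$$
where $T$ ranges over the components of $G$. A light graph of minimum degree at least~2 is a cycle. Hence if $G$ is reduced, then neither $G$ nor any $G-v$ has a light component.

\begin{lemma}
\label{lem:beta}
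Rules R1 and R2 lower $\beta$ by at most~$1$, and R3 does not lower $\beta$.
\end{lemma}

\begin{proof}
Let $T$ be the component of $v$. If $v$ is isolated, R1 lowers $\beta$ by $1/2$. Otherwise R1 removes an edge or a triangle $Q$, and $\frac32|V(Q)|-|E(Q)|=2-r(Q)/2$. Let $T_1,T_2,\ldots$ be the components of $T-Q$, where $T_i$ has $j_i\ge1$ edges to $Q$. With $\sigma(t)=\min[1,t/2]$, the change in $\beta$ is
$$-1+\Big[\tfrac12r(Q)+\sum_i\big(j_i-1+\sigma(r(T_i))\big)-\sigma(r(T))\Big].$$
The bracket is nonnegative because $r(T)=r(Q)+\sum_i(j_i-1+r(T_i))$, the function $\sigma$ is subadditive, and $\sigma(t)\le t/2$.

If R2 discards $p$ parallel edges, then $\frac32n-m$ changes by $p-1$, and $r(T)$ drops by $p$, so that $x(T)$ grows by at most $p/2$.

Rule R3 raises $\frac32n-m$ by $d(v)-3/2$ and creates at most $d(v)/3$ light components, all of them cycles. So $\beta$ grows by at least $5d(v)/6-3/2>0$.
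\end{proof}

\section{An algorithm for MWIS}

\begin{theorem}
\label{thm:MWIS}
There is a randomized polynomial time algorithm for MWIS with recoverable value $\rho=3$.
\end{theorem}

\begin{proof}
Start with a copy of $G$, and repeat the following until it is empty.
\begin{enumerate}
\item If some vertex has degree at most~2, mark it as {\em kept} and remove it. If it had two nonadjacent neighbors, join them by an edge.
\item Otherwise remove a uniformly random vertex, without keeping it.
\end{enumerate}
Let $S$ be the set of kept vertices, ordered by time of removal. Consider the graph on $S$ formed by the edges of $G$ and the added edges. In it every vertex has at most two later neighbors, and if there are two then they are adjacent. Hence $G[S]$ has treewidth at most~2. Compute a maximum weight independent set of $G[S]$ by dynamic programming, and output it. Its weight is at least that of $I\cap S$, for every independent set $I$.

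It remains to show that a vertex $v$ of current degree $d$ will be kept with probability at least $\min[1,3/(d+1)]$. We use induction on the current number $n$ of vertices. Step~1 either keeps $v$ or does not raise its degree. In step~2 we have $d\ge3$. Distinguishing whether a neighbor or a non-neighbor of $v$ is removed, the probability is at least
$$\frac dn\cdot\frac3d+\frac{n-d-1}{n}\cdot\frac3{d+1}=\frac3{d+1}.$$
\end{proof}

\section{An algorithm for MIS}
\label{sec:MIS}

For the rest of the paper fix $\epsilon=10^{-5}$ and $K=5+\epsilon$, and let
$$\Theta(G)=K\alpha(G)+\beta(G).$$
The following theorem is proved in Section~\ref{sec:sparse}.

\begin{theorem}
\label{thm:sparse}
There is a randomized polynomial time algorithm that finds in every graph $G$ an independent set of expected size at least $\Theta(G)/(K+1)$.
\end{theorem}

Here we convert it into a recoverable value.

\begin{theorem}
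\label{thm:labels}
On graphs of minimum degree at least~$3$, recoverable value $4K/(K+1)$ is achievable for MIS.
\end{theorem}

\begin{proof}
Every vertex carries an integer label $\ell(v)$ with $0\le\ell(v)\le\max[0,d(v)-3]$. Initially $\ell(v)=d(v)-3$. A vertex is {\em active} if its label is positive. Repeatedly perform the first of the following steps that applies.
\begin{enumerate}
\item Apply one of R1, R2, R3. In R2 set $\ell(y)=\ell(u)+\ell(w)$. Then lower to $\max[0,d(v)-3]$ every label $\ell(v)$ that exceeds this bound.
\item If there are active vertices, choose one of the following events with probability proportional to its weight. There are two events for each active vertex $v$.
\begin{enumerate}
\item Delete $v$ and decrement the label of each active neighbor of $v$. This has weight~1.
\item Decrement $\ell(v)$. The weight is the number $i(v)$ of inactive neighbors of $v$.
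\end{enumerate}
\item Run the algorithm of Theorem~\ref{thm:sparse}, lift its output to the original graph, and stop.
\end{enumerate}
Steps 1 and 2 keep the labels in their range and lower $n+\sum_v\ell(v)$, so the running time is polynomial.

Let $c(G)$ be the number of cycle components of the current graph $G$, and put
$$\phi(\ell)=\frac{4K}{\ell+4},\qquad b(v)=\frac{3+\ell(v)-\max[2,d(v)]}2.$$
Thus $\phi\le K$, and $b(v)=1/2$ if $d(v)\le2$, while $b(v)\le0$ otherwise. For an independent set $I$ of $G$ define
$$P=\sum_{v\in I}\phi(\ell(v))+\sum_{v\in V}b(v)-\frac{c(G)}2.$$
We prove by induction on $n+\sum_v\ell(v)$ that from any state the algorithm produces an independent set of $G$ of expected size at least $P/(K+1)$. Initially $P=\sum_{v\in I}4K/(d(v)+1)$, so this proves the theorem.

{\bf Step 1.} We show that $I$ can be updated so that R1 and R2 lower $P$ by at most $K+1$, and R3 does not lower it. When a vertex loses edges and its label is lowered as prescribed, neither $\phi(\ell(v))$ nor $b(v)$ decreases. If its degree falls from at least~3 to~2, then $b(v)$ grows by at least $1/2$. Every cycle component created by a loss of edges contains such a vertex, which pays for it. We may therefore ignore these effects.

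Rule R1 removes at most one vertex of $I$. The values $b$ of the removed vertices sum to at most~1, unless these vertices form a triangle component. In that case they sum to $3/2$ and $c(G)$ drops by~1.

For R2, consider the moment before parallel edges are discarded. Then $y$ has degree $d(u)+d(w)-2$, its label is in the allowed range, and its component is 2-regular only if it was so before. We have $b(y)=b(u)+b(w)-1/2$ and $b(v)=1/2$, so $\sum b$ drops by~1. If $u,w\in I$, put $y$ in $I$. Convexity gives $\phi(\ell(u))+\phi(\ell(w))-\phi(\ell(y))\le\phi(0)=K$. Otherwise $I$ contains at most one of $u,v,w$, and we drop it at a cost of at most $K$.

Rule R3 removes a vertex with $b(v)\le0$. If $v\in I$, replace it by a vertex of the cycle, whose label is~0.

{\bf Step 2.} Remove from $I$ the deleted vertex, if any. We show that the weighted sum of the changes in $P$ is nonnegative. As $G$ is reduced, no cycle component appears. Event (a) for $v$ removes the term $b(v)\le0$, leaves $b$ unchanged at active neighbors, and raises it by $1/2$ at each inactive neighbor. This offsets event (b), which lowers $b(v)$ by $1/2$ and has weight $i(v)$. Next consider an active $v\in I$ with label $\ell$. It is deleted with weight~1, which loses $\phi(\ell)$. Its label is decremented with total weight $d(v)\ge\ell+3$, and a decrement gains $\phi(\ell-1)-\phi(\ell)=\phi(\ell)/(\ell+3)$. So the gains cover the loss.

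{\bf Step 3.} Now $G$ is reduced and all labels are~0, so $P=K|I|+\frac32n-m\le\Theta(G)$.
\end{proof}

Lemma~\ref{lem:mindeg} with $\kappa=K/(K+1)$ now gives
$$\rho=2+\frac{8K}{5(K+1)}=\frac{10}3+\frac{4\epsilon}{15(6+\epsilon)}>\frac{10}3+4\cdot10^{-7},$$
which is Theorem~\ref{thm:main}.

\section{MIS in sparse graphs}
\label{sec:sparse}

We now prove Theorem~\ref{thm:sparse}. If $G$ is reduced and $I$ is a maximum independent set, then for every vertex $v$,
\begin{equation}
\label{eq:delete}
\Theta(G-v)-\Theta(G)\ \ge\ d(v)-\tfrac32-K\cdot{\bf 1}[v\in I].
\end{equation}
So vertices of degree at least~7 can be deleted at no cost. Until Section~\ref{sec:algorithm}, $G$ is a nonempty reduced graph with all degrees between 3 and~6.

\subsection{Local search}

Let $A$ be an independent set. An {\em exchange} is an independent set $S\subseteq V\setminus A$, and performing it replaces $A$ by $(A\setminus N_A(S))\cup S$. It is {\em improving} if it raises $|A|$, or preserves $|A|$ and lowers $\sum_{a\in A}d(a)$. We call $A$ {\em stable} if it has no improving exchange of size at most $L\log n$, where $L$ is a sufficiently large constant depending only on $\epsilon$.

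A stable set can be found in polynomial time. Any sequence of improvements has length $O(n^2)$. The effect of an exchange is additive over the components of $G[S\cup N_A(S)]$, so if it is improving then so is one of these components. Finally, a graph of bounded degree has only polynomially many connected sets of size $O(\log n)$.

We use the following result of Berman and F\"urer~\cite{BFu}: for every $\delta>0$ there is a constant $c_\delta$ such that every multigraph with $k\ge2$ vertices and at least $(1+\delta)k$ edges has a subgraph with at most $c_\delta\log k$ vertices and more edges than vertices.

\begin{lemma}
\label{lem:exchange}
Let $A$ be stable and let $J\subseteq V\setminus A$ be independent. There is a set $B\subseteq N_A(J)$, and an injective map assigning to each $a\in B$ a neighbor $\mu(a)\in J$, its {\em mate}, with the following properties. Call $D\subseteq B$ {\em closed} if $N_A(\mu(D))=D$.
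\begin{enumerate}
\item Every vertex of $B$ lies in a closed set of size bounded by a function of $\epsilon$.
\item $\displaystyle 3|J|\le3|B|+\sum_{a\in N_A(J)\setminus B}\big(e(a,J)+1\big)+\epsilon n$.
\end{enumerate}
\end{lemma}

Note that unions and intersections of closed sets are closed.
\medskip

\begin{proof}
Let $\delta=\epsilon/13$ and $B^0=\emptyset$. Obtain $B^{i+1}$ from $B^i$ by adding every $a$ for which some $u\in J$ has $N_A(u)\setminus B^i=\{a\}$, and let $\mu(a)$ be one such $u$. Mates are distinct, and by induction every vertex of $B^i$ lies in a closed subset of $B^i$ of size at most $6^i$. For some $i<\lceil1/\delta\rceil$ we have $|B^{i+1}\setminus B^i|\le\delta n$. Take $B=B^i$, which gives the first property.

Let $U=N_A(J)\setminus B$, and let $J_k$ be the set of vertices of $J\setminus\mu(B)$ with exactly $k$ neighbors in $U$. The set $J_0$ is empty: a vertex $u\in J_0$, together with the mates of the smallest closed set containing $N_A(u)$, would be an improving exchange of bounded size. Every vertex of $J_1$ has a neighbor in $B^{i+1}\setminus B^i$, so $|J_1|\le6\delta n$.

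View $J_2$ as the edge set of a multigraph on $U$. If $|J_2|>(1+\delta)|U|$, the quoted result gives $S\subseteq J_2$ of size $O(\log n)$ with $|N_U(S)|<|S|$. Adding to $S$ the mates of the smallest closed set containing $N_B(S)$ gives an improving exchange of size $O(\log n)$, contrary to stability. Hence $|J_2|\le|U|+\delta n$, and
$$3(|J|-|B|)\le e(U,J)+|J_2|+2|J_1|\le e(U,J)+|U|+13\delta n.$$
\end{proof}

Fix a stable set $A$, and let $X$ be the set of its vertices of degree~4. For the analysis fix a maximum independent set $I$, chosen so that $|I\cap A|$ is as large as possible. Partition $V$ into
$$C=A\cap I,\qquad A'=A\setminus I,\qquad I'=I\setminus A,\qquad R=V\setminus(A\cup I).$$
Let $s(v)=d(v)-3$ and $s(S)=\sum_{v\in S}s(v)$. For $y\notin I$, let $t(y)$ be the number of neighbors of $y$ outside $I$. Let $Y$ be the set of vertices of $R$ with a neighbor in $A'$, and let $R_0=R\setminus Y$. We single out four more sets.
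\begin{itemize}
\item $Y_1$: the vertices $y\in Y$ with $d(y)=3$ and $t(y)=1$ whose neighbor in $A'$ belongs to $X$.
\item $Y_2$: the vertices $y\in Y$ with $t(y)\ge2$.
\item $C_1$: the vertices of $C\cap X$ with a neighbor in $Y\setminus Y_1$.
\item $H$: the vertices of $R_0$ of degree at least~4.
\end{itemize}

We first apply Lemma~\ref{lem:exchange} to vertices {\em outside} the optimal solution.

\begin{lemma}
\label{lem:outside}
For every $\omega\in[0,1]$,
$$\sum_{y\in R_0}(3-t(y))+\omega|Y_1|\ \le\ 4|C|+s(C)-|C_1|+\omega|H|+\epsilon n.$$
\end{lemma}

\begin{proof}
By linearity we may assume $\omega\in\{0,1\}$. The vertices of $R_0$ with $t\le1$ induce a graph of maximum degree at most~1. Drop one endpoint of each of its edges, and call the remaining independent set $J$. Let $Z=R_0\setminus J$ if $\omega=0$, and $Z=(R_0\setminus J)\cup Y_1$ if $\omega=1$. The two endpoints of such an edge contribute $2+2=3+1$ to the left side of the lemma, and a vertex with $t\ge2$ contributes at most~1. So the left side is at most $3|J|+|Z|$.

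Apply Lemma~\ref{lem:exchange} to $J$, noting that $N_A(J)\subseteq C$. If $\omega=0$ let $B_1=B$. If $\omega=1$ let $B_1$ be the largest closed set all of whose mates have degree~3. In the latter case, if $c\in B\setminus B_1$ has a mate of degree~3, then this mate has a second neighbor in $B\setminus B_1$, as otherwise $c$ could be added to $B_1$. Thus in both cases $e(B\setminus B_1,J)\ge2|B\setminus B_1|-\omega|H|$, and therefore
\begin{equation}
\label{eq:J}
3|J|\le3|B_1|+\sum_{c\in C\setminus B_1}\big(e(c,J)+1\big)+\omega|H|+\epsilon n.
\end{equation}

We claim that every $z\in Z$ has a neighbor in $C\setminus B_1$ or in $\mu(B_1)$. If not, let $D\subseteq B_1$ be the smallest closed set containing $N_C(z)$. Then $\mu(D)\cup\{z\}$ is an exchange of bounded size. If $z\in R_0$, it removes only $D$ from $A$, and raises $|A|$. If $z\in Y_1$, then $\omega=1$, and the exchange replaces $D$ and a vertex of degree~4 by equally many vertices of degree~3. Both contradict stability.

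Every mate has $t\le1$, and hence at most one neighbor in $Z$. The claim therefore gives $|Z|\le|B_1|+e(C\setminus B_1,Z)$. Adding this to~(\ref{eq:J}),
$$3|J|+|Z|\le4|B_1|+\sum_{c\in C\setminus B_1}\big(e(c,J\cup Z)+1\big)+\omega|H|+\epsilon n.$$
Each $c\in C$ contributes at most $d(c)+1=4+s(c)$ to the right side. A vertex of $C_1$ has degree~4 and a neighbor outside $J\cup Z$, so it contributes at most $4=3+s(c)$.
\end{proof}

\begin{lemma}
\label{lem:LS}
For every $\omega\in[0,1]$,
$$7|A|\ \ge\ 6|I|+s(I')-2s(A')-s(R)+e(Y_2,A')+|C_1|+\omega(|Y_1|-|H|)-2\epsilon n.$$
\end{lemma}

\begin{proof}
Let $M=e(A',R)=\sum_{a\in A'}t(a)$. Every $a\in A'$ has at least two neighbors in $I'$, since otherwise it could be added to $I$ or swapped into $I$. So $3\le e(a,I')+1$, and Lemma~\ref{lem:exchange} with $J=I'$ gives
\begin{equation}
\label{eq:inside}
3|I'|\le\sum_{a\in A'}\big(e(a,I')+1\big)+\epsilon n=4|A'|+s(A')-M+\epsilon n.
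\end{equation}
Counting the edges that leave $I$ from both sides gives
\begin{equation}
\label{eq:count}
3|I|+s(I)=3|A'|+s(A')-M+s(R)+\sum_{y\in R}(3-t(y)).
\end{equation}
For $y\in Y$ we have $3-t(y)\le2\le 2e(y,A')$, and for $y\in Y_2$ we even have $3-t(y)\le e(y,A')$. Hence $\sum_{y\in Y}(3-t(y))\le2M-e(Y_2,A')$. Substitute this and Lemma~\ref{lem:outside} into~(\ref{eq:count}), add~(\ref{eq:inside}), and add $3|C|-s(C)$ to both sides.
\end{proof}

\subsection{Random moves}

A {\em link} is a vertex of degree~3 with at least two neighbors in $X$. Links lie outside $A$. For a link $z$ let $j(z)\in\{2,3\}$ be its number of neighbors in $X$, and for $v\in X$ let $\lambda(v)\le4$ be the number of links adjacent to $v$. We allow two kinds of {\em moves}.

{\bf Deleting} a vertex $v$ of degree at least~4. The {\em gain} of this move is $\Theta(G-v)-\Theta(G)$.

{\bf Taking} a link $z$, that is, putting $z$ in the solution and removing $N[z]$. The gain is $K+1+\Theta(G-N[z])-\Theta(G)=g(z)-K\Delta(z)$, where
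$$g(z)=1+\beta(G-N[z])-\beta(G),\qquad\Delta(z)=\alpha(G)-1-\alpha(G-N[z]).$$
The number $g(z)$ is easy to compute. We have $0\le\Delta(z)\le|I\cap N[z]|-1\le2$, and in particular $\Delta(z)=0$ if $z\in I$.

\begin{lemma}
\label{lem:link}
Every link $z$ has $g(z)\ge3$. Moreover, $g(z)-5\Delta(z)$ is at least $-\frac23g(z)$ if $j(z)=2$, and at least $-\frac37g(z)$ if $j(z)=3$.
\end{lemma}

\begin{proof}
Let $D$ be the sum of the degrees in $N(z)$, and let $\tau$ be the number of edges inside $N(z)$. As $X$ is independent, we have $D\ge11$ and $\tau\le2$, and if $j(z)=3$ then $D=12$ and $\tau=0$. Taking $z$ removes four vertices and $D-\tau$ edges, of which $D-3-2\tau$ leave $N[z]$. Hence $g(z)=D-\tau-5-\sum_Tx(T)$, summed over the light components $T$ of $G-N[z]$.

If $\tau=0$ and there is no such component, then $g(z)\ge6$, and $g(z)=7$ when $j(z)=3$. The bounds follow from $\Delta(z)\le2$.

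Consider the remaining case. Since $G$ has minimum degree at least~3, a tree component on $k$ vertices has at least $k+2$ edges to $N(z)$, and a component on $k\ge3$ vertices with one cycle has at least $k$. So each light component uses at least three of the leaving edges, and
$$g(z)\ge D-\tau-5-\lfloor(D-3-2\tau)/3\rfloor.$$
This is non-decreasing in $D$, and at $D=11$ it equals $4,3,3$ for $\tau=0,1,2$. Thus $g(z)\ge3$, and $g(z)\ge4$ when $j(z)=3$. It now suffices to show that $\Delta(z)\le1$.

This is clear unless $N(z)\subseteq I$. In that case $\tau=0$, so there is a light component $T$, say on $k$ vertices. A vertex of $I\cap T$ has all its neighbors in $T$, so $3|I\cap T|\le|E(T)|\le k$. Either $I\cap T$ is empty, or $k\ge4$ and $\alpha(T)\ge(k-1)/2>k/3$. Either way $\alpha(T)>|I\cap T|$, and hence $\alpha(G-N[z])\ge|I|-3+1$.
\end{proof}

Give the moves the following positive {\em weights}, which depend neither on $I$ nor on $K$.
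\begin{center}
\begin{tabular}{l|l}
move & weight\\ \hline
delete $v\in X$ & $(4.52-1.12\lambda(v))/2.5$\\
delete $v\notin X$ of degree 4 & $2.5$\\
delete $v$ of degree 5 or 6 & $d(v)$\\
take a link $z$ & $(2.12j(z)-1)/g(z)$
\end{tabular}
\end{center}
Let $\Gamma$ be the sum over all moves of weight times gain.

\begin{lemma}
\label{lem:key}
$7\big((K+1)|A|-\Theta(G)\big)+\Gamma>0$.
\end{lemma}

\begin{proof}
With $G$ and $A$ fixed, the left side is an affine function $F(K)$ of $K$. Each vertex has at most one move. Deletions have weight at most~6 and lower $\alpha$ by at most~1, while links have weight at most~2 and $\Delta\le2$. So the slope of $F$ is at least $7(|A|-\alpha(G))-6n\ge-13n$. Since $25\epsilon<1/1400$, it suffices to show that $F(5)\ge n/1400-12\epsilon n$.

At $K=5$ we have $\Theta(G)=5|I|-s(V)/2$. Six times Lemma~\ref{lem:LS}, with $\omega=7/12$, gives
\begin{align*}
F(5)+12\epsilon n\ \ge\ &|I|+3.5s(C)+9.5s(I')-8.5s(A')-2.5s(R)+\Gamma\\
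&+6e(Y_2,A')+6|C_1|+3.5|Y_1|-3.5|H|,
\end{align*}
with $\Gamma$ evaluated at $K=5$. We view the right side as a sum of {\em charges} on the vertices, assigning each move to its vertex. By~(\ref{eq:delete}) and Lemma~\ref{lem:link}, the first line gives each vertex at least the following charge.
\begin{center}
\begin{tabular}{c|ccccc}
 & degree 3, not a link & link & degree 4 & degree 5 & degree 6\\ \hline
$C$ & $1$ & -- & $1.12\lambda-0.02$ & $0.5$ & $8.5$\\
$I'$ & $1$ & $2.12j$ & $4.25$ & $12.5$ & $26.5$\\
$A'$ & $0$ & -- & $-3.98-1.12\lambda$ & $0.5$ & $1.5$\\
$R$ & $0$ & $-1.08j$ & $3.75$ & $12.5$ & $19.5$
\end{tabular}
\end{center}
(For links in $R$ we used $\frac23\cdot3.24=2.16$ and $\frac37\cdot5.36<3.24$.) The second line gives a vertex of $Y_2$ a {\em bonus} of~6 for each neighbor in $A'$, gives bonuses of~6 on $C_1$ and $3.5$ on $Y_1$, and subtracts $3.5$ on $H$.

Call $c\in(C\cap X)\setminus C_1$ {\em needy} if $\lambda(c)=0$. We assign a {\em donor} to each needy vertex $c$. If $c$ has a neighbor of degree at least~4, this neighbor, which lies in $R$, is the donor. Otherwise the four neighbors of $c$ have degree~3, so two of them are nonadjacent. These two do not form an improving exchange, so one of them, $y$, has a neighbor $c'\ne c$ in $A$. As $y$ is not a link, $c$ is its only neighbor in $X$. If $c'\in A'$ we would have $y\in Y\setminus Y_1$, and then $c\in C_1$. So $c'\in C\setminus X$, and we let $c'$ be the donor. Since $y$ determines $c$, no vertex is the donor of more than six needy vertices.

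Now transfer charge as follows.
\begin{enumerate}
\item Every link in $R$ receives $1.08$ from each of its neighbors in $X$.
\item Every vertex of $A'\cap X$ receives $2.12$ from each adjacent link in $I'$, $3.2$ from each adjacent link in $R$, and $1$ from each other neighbor.
\item Every needy vertex receives $0.04$ from its donor.
\end{enumerate}
We check the final charges.

{\bf Vertices of $A'$.} Only those in $X$ take part. Such a vertex nets $2.12$ from each adjacent link, and ends with at least $-3.98-1.12\lambda+2.12\lambda+(4-\lambda)=0.02$.

{\bf Vertices of $C$.} A vertex of $C\cap X$ has at least $0.04\lambda-0.02$ after the first transfer. Either $\lambda\ge1$, or the vertex has the bonus of $C_1$, or it is needy. In each case it ends with at least $0.02$. A vertex of $C\setminus X$ starts with at least $0.5$ and donates at most $0.24$.

{\bf Vertices of $I'$.} These pay only in the second transfer. A link pays $2.12j$, any other vertex of degree~3 pays at most~1, and a vertex of higher degree pays at most its degree. All end with nonnegative charge, and those with no neighbor in $X$ keep at least~1.

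{\bf Vertices of $R$.} A vertex of degree~3 has nonnegative charge after the first transfer, not counting its bonus. If it pays in the second transfer, then it is in $Y_1\cup Y_2$, and its bonus covers the payments. A vertex of higher degree starts with at least $3.75$. If it is in $R_0$ it loses $3.5$ as a member of $H$, and pays nothing in the second transfer. If it is in $Y_2$ its bonus covers the second transfer, and if it is in $Y\setminus Y_2$ it pays at most~1 there. In each case at least $0.25$ remains, which covers its donations.

So all final charges are nonnegative. Moreover, every vertex of $I$ either has charge at least $0.02$, or is one of the four neighbors of a vertex of $A'\cap X$, which has charge at least $0.02$. The total is thus at least $0.005|I|\ge n/1400$, because $|I|\ge n/7$.
\end{proof}

\subsection{The algorithm}
\label{sec:algorithm}

Given an arbitrary nonempty graph $G$, perform the first of the following steps that applies.
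\begin{enumerate}
\item Apply one of R1, R2, R3, recurse, and lift the result.
\item Delete a vertex of degree at least~7, and recurse.
\item Compute a stable set $A$ deterministically. If there are no moves, output $A$. Otherwise choose a move with probability proportional to its weight, and recurse on the remaining graph, adding $z$ to the result if the move takes $z$. Output the larger of this set and $A$.
\end{enumerate}
There is at most one recursive call, on a smaller graph, so the running time is polynomial.

We show by induction on $n$ that the expected size of the output is at least $\Theta(G)/(K+1)$. This is trivial for the empty graph. By Lemma~\ref{lem:beta}, rules R1 and R2 lower $\Theta$ by at most $K+1$, and they add one vertex to the solution. Rule R3 does not lower $\Theta$, and by~(\ref{eq:delete}) neither does step~2. In step~3 we are done if $(K+1)|A|\ge\Theta(G)$. Otherwise Lemma~\ref{lem:key} gives $\Gamma>0$, so there are moves, and the chosen move has positive expected gain. By induction, $K+1$ times the expected size of the set obtained through the move is at least $\Theta(G)$ plus the expected gain. This proves Theorem~\ref{thm:sparse}, and with it Theorem~\ref{thm:main}.

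\section{Discussion}

Unless NP${}={}$RP, the best recoverable value for MIS lies strictly between $10/3$ and $3.96$. Its exact value remains open. On 3-regular graphs Lemma~\ref{lem:LS} gives $7|A|\ge6\alpha(G)-2\epsilon n$, which suggests $\rho=24/7$ as a next target. Our proof falls short of it in two places. Vertices of degree~4 inside the local optimum keep $K$ close to~5 rather than~6, and Lemma~\ref{lem:mindeg} passes on only two fifths of any gain above $10/3$.

Feige and Reichman also asked whether MIS and MWIS have different recoverable values. This remains open as well. Theorem~\ref{thm:MWIS} shows that any such gap lies above $\rho=3$, and in particular that vertices of degree~2 can be recovered in full in the weighted problem too.

\end{document}
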